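\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\newtheorem*{Que}{Question}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Claim}[Def]{Claim}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\mathrm{vol}}

\title[Persistent singularities of harmonic maps]{Persistent singularities of harmonic maps into targets without stable spheres}
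\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth closed Riemannian manifold with no nonconstant stable harmonic two-sphere, and an open set of boundary values on the three-dimensional ball for which every energy minimizing map into it is singular. Thus generic regularity, which X.~Li recently proved for real analytic targets without stable two-spheres, fails for smooth targets. All nonconstant harmonic spheres in the target can be made to have arbitrarily large Morse index. On suitable domains of dimension $n\geq4$, the same construction gives singular sets of positive $(n-3)$-dimensional measure for an open set of boundary values.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^n$ be a bounded smooth domain and let $N$ be a smooth closed Riemannian manifold. By the work of Schoen and Uhlenbeck \cite{SU82,SU83}, an energy minimizing map $u:\Omega\to N$ with smooth boundary values is smooth outside a compact subset of $\Omega$ of dimension at most $n-3$. When $n=3$, there are finitely many singular points. Every tangent map at such a point is the homogeneous extension of a nonconstant harmonic map $\SSp^2\to N$, called its link.

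Some of these singularities survive all small changes of the boundary values, as happens for $N=\SSp^2$ \cite{HL89}. Others do not \cite{MS90}. The expected dividing line is the stability of the link. An unstable link gives a Jacobi field that grows towards the singular point. A typical perturbation should excite this field and thereby destroy the singularity. For real analytic targets, this has recently become a theorem.

\begin{Thm}[X.~Li {\cite[Theorem 1.3]{Li26}}]\label{Thm_Li}
Let $N$ be a closed real analytic Riemannian manifold and let $\Omega\subset\RR^3$ be a bounded smooth domain. For a Baire generic $\varphi\in C^\infty(\partial\Omega,N)$, every singularity of an energy minimizing map with boundary values $\varphi$ has a stable link. In particular, if $N$ admits no nonconstant stable harmonic two-sphere, then all these maps are smooth.
\end{Thm}

Genericity is needed here, since the singular equator map into a sufficiently long ellipsoid is minimizing \cite{Ba84}. Theorem \ref{Thm_Li} addresses the long-standing problem of which singularities can occur for generic boundary values; see \cite[Section 1]{Li26}. The regularity theory itself only requires $N$ to be smooth, and in that generality the following has remained open.

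\begin{Que}[Generic regularity in dimension three]
Suppose that a smooth closed Riemannian manifold $N$ admits no nonconstant stable harmonic two-sphere. Are energy minimizing maps from a three-dimensional domain into $N$ smooth for generic boundary values?
\end{Que}

We show that the answer is no. The construction works in every dimension $n\geq3$. Let $\vol$ be the area form of $\SSp^2$. Call a smooth map $\nu_0:\partial\Omega\to\SSp^2$ \textbf{essential} if
\begin{equation}\label{Equ_essential}
\int_{\partial\Omega}\nu_0^*\vol\wedge\alpha\neq0
\end{equation}
for some smooth closed $(n-3)$-form $\alpha$ on $\overline\Omega$. For $n=3$ this means that $\nu_0$ has nonzero degree, so every domain admits an essential map. For $n\geq4$, a tubular neighborhood of a round $\SSp^{n-3}\subset\RR^n$ admits one.

\begin{Thm}\label{Thm_Main}
Let $n\geq3$ and $I\geq1$, and let $\Omega\subset\RR^n$ be a bounded smooth domain that admits an essential map. Then there are a smooth closed Riemannian manifold $(N,g)$ and a nonempty set $\cU\subset C^\infty(\partial\Omega,N)$, open in the $C^1$ topology, with the following properties.
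\begin{enumerate}[(i)]
\item Every nonconstant harmonic map from a closed connected Riemannian manifold into $(N,g)$ has Morse index at least $I$.
\item Every $\varphi\in\cU$ extends to a smooth map $\overline\Omega\to N$.
\item Every energy minimizing map $u:\Omega\to N$ with boundary values in $\cU$ has $\cH^{n-3}(\Sing u)>0$. In fact, the singular points at which $u$ has uncountably many tangent maps form a set of positive $\cH^{n-3}$ measure.
\end{enumerate}
For $I=1$ one can take $N$ diffeomorphic to $\SSp^3\times\SSp^{10}$.
\end{Thm}

\begin{Cor}
There is a smooth metric on $\SSp^3\times\SSp^{10}$ with no nonconstant stable harmonic two-sphere such that, for a nonempty open set of boundary values on the unit ball of $\RR^3$, no energy minimizing map is smooth. Hence both assertions of Theorem \ref{Thm_Li} fail for smooth targets.
\end{Cor}

\begin{Rem}
The absence of stable harmonic maps comes from the pointwise inequality \eqref{Equ_trace}, whose left-hand side stays negative definite under $C^2$-small changes of $g$. So $g$ is a $C^\infty$ limit of analytic metrics for which, by Theorem \ref{Thm_Li}, minimizers in dimension three are generically smooth.
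\end{Rem}

The closest earlier example is due to White \cite{Wh92}. He showed that Simon's uniqueness theorem for tangent maps \cite{Si83} fails for smooth targets, even for an open set of boundary values. His target is a warped product with a sphere as fiber, and the gradient lines of the warping function spiral towards a circle. We borrow this device. In White's example the singularity is forced by topology. In ours, neither topology nor a stable sphere holds it in place.

We also use the fact that, when the tangent cone keeps changing, a solution of the linearized equation can grow at an average of the rates given by the individual cones. The same fact underlies the recent counterexample \cite{OAI26} to Yau's dimension comparison for harmonic functions. The proof of (i) averages second variations over conformal vector fields, as in Lawson--Simons \cite{LS73} and Leung \cite{Le82}. Our uniform estimates rest on the projection method of Hardt, Kinderlehrer and Lin \cite{HL87,HKL88}.

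\subsection{Outline of the proof}
Away from a submanifold where the fibers collapse, $N$ is a warped product with fiber $\SSp^2$ over a very large base, with coordinates $(\theta,z^1,z^2)$. The boundary values wrap around a fiber. A map with these boundary values can only be smooth if it reaches the place $|z|=1$ where the fibers collapse.

Because the base is large, the averages of $(\theta,z^1,z^2)$ over shrinking concentric balls follow, up to a time change and small errors, a downward gradient line of the warping function. Near $z=0$, we arrange that this flow is approximately
\[
\dot\theta=-\nabla V(\theta),\qquad \dot z^i=\big(\tfrac12-a_i(\theta)\big)z^i,\quad i=1,2,
\]
where $a_1,a_2\geq0$ have disjoint supports. For each value of $\theta$, at least one of $z^1,z^2$ is then unstable. This is what allows us to exclude stable harmonic maps.

On the other hand, an open set of gradient lines of $V$ winds forever around a circle $\Gamma$, and each $a_i$ is very large on an arc of $\Gamma$. During every turn, $z^i$ loses more on that arc than it gains elsewhere. So $z$ stays small, the map never reaches the collapsed fibers, and it has to be singular.

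\subsection{Organization of the paper}
Section \ref{Sec_Prelim} lists the known results that we use.

Part \ref{Part_Main} contains the construction. In Section \ref{Sec_Target} we define the target and state its two main properties, instability and confinement. In Section \ref{Sec_Main} we deduce Theorem \ref{Thm_Main} from them.

These properties are proved in Part \ref{Part_Tech}. Section \ref{Sec_Unstable} treats instability. Section \ref{Sec_Growth} compares a minimizer at two consecutive scales, and Section \ref{Sec_Confine} iterates this comparison to obtain confinement. Appendix \ref{Sec_App} contains a projection lemma.

\section{Preliminaries}\label{Sec_Prelim}

We use the following notation.
\begin{itemize}
\item $B_r(x)$ is an open ball in $\RR^n$, $n\geq3$, and $B_r=B_r(0)$.
\item $|du|^2$ is the energy density of a map into $(N,g)$, and $E(u)=\int|du|^2$.
\item $|\nabla\phi|$ is the Euclidean norm of the derivative of a vector-valued function $\phi$.
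\item $\cL_Y$ is the Lie derivative along $Y$. Tensors on spheres are measured in the operator norm.
\end{itemize}

\subsection{Minimizing maps}
A map $u\in W^{1,2}(\Omega,N)$ is \textbf{minimizing} if it has least energy among the maps with its trace. We recall some standard facts about such maps; see \cite{SU82,SU83,Si96}.
\begin{enumerate}[(M1)]
\item For $F\in C^\infty(N)$, one has $\Delta(F\circ u)=\sum_j\Hess F(\partial_ju,\partial_ju)$ weakly.
\item The quantity $r^{2-n}\int_{B_r(x)}|du|^2$ is nondecreasing in $r$. Its limit as $r\to0$ is positive exactly when $x\in\Sing u$. The set $\Sing u$ is relatively closed and Lebesgue null.
\item For $x\in\Omega$ and $r_k\to0$, a subsequence of $u(x+r_k\,\cdot)$ converges in $W^{1,2}_{loc}$ to a $0$-homogeneous map, called a \textbf{tangent map} at $x$.
\item If $\partial\Omega$ and the trace of $u$ are smooth, then $u$ is smooth near $\partial\Omega$, up to the boundary.
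\end{enumerate}

\subsection{Two inequalities}

\begin{Lem}[Higher integrability of quasi-minimizers \cite{GG84}]\label{Lem_Gehring}
Let $U\in W^{1,2}(\Omega,\RR^d)$. Suppose that $\int_B|\nabla U|^2\leq Q\int_B|\nabla U'|^2$ for every ball $B\Subset\Omega$ and every $U'\in U+W^{1,2}_0(B,\RR^d)$. Then there are $q\in(1,n/2]$ and $C$, depending only on $n,d,Q$, such that
\[
\Big(r^{-n}\int_{B_r(x)}|\nabla U|^{2q}\Big)^{1/q}\leq Cr^{-n}\int_{B_{2r}(x)}|\nabla U|^2
\qquad\text{whenever }B_{2r}(x)\Subset\Omega.
\]
\end{Lem}

Indeed, hole filling gives a Caccioppoli inequality, and the Sobolev--Poincar\'e inequality and Gehring's lemma then apply; see also \cite[Chapter V]{Gi83}.

\begin{Lem}[Fefferman--Phong inequality \cite{Fe83,CF90}]\label{Lem_FP}
Let $1<q\leq n/2$. Suppose that $W\geq0$ satisfies $\big(r^{-n}\int_{B_r(x)}W^q\big)^{1/q}\leq Ar^{-2}$ for all balls in $\RR^n$. Then
\[
\int W\phi^2\leq C(n,q)A\int|\nabla\phi|^2\qquad\text{for all }\phi\in W^{1,2}(\RR^n).
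\]
\end{Lem}

\part{Persistent Singularities}\label{Part_Main}

\section{The Target Manifold}\label{Sec_Target}

Fix an integer $\ell\geq4$ and let $N=\SSp^{\ell-1}\times\SSp^{2\ell+2}$. We write its points as $(\theta,w,z)$, where
\[
\theta\in\SSp^{\ell-1}\subset\RR^\ell,\qquad w\in\RR^3,\qquad z=(z^1,z^2)\in\RR^\ell\times\RR^\ell,\qquad |w|^2+|z|^2=1.
\]
Put $y_0=|w|$, so that $y=(y_0,z)$ lies in a closed hemisphere of $\SSp^{2\ell}$. Where $w\neq0$, put $\nu=w/|w|\in\SSp^2$. Let $g_\theta$, $g_y$, $g_\nu$ be the unit round metrics in these variables. The round metric of $\SSp^{2\ell+2}$ is $g_y+y_0^2g_\nu$.

\subsection{The spiral}
Let $\Gamma\subset\SSp^{\ell-1}$ be the great circle in the plane of the first two basis vectors $\mathbf e_1,\mathbf e_2$. For $\theta\notin\Gamma$ near $\Gamma$, let $\sigma=1/\dist(\theta,\Gamma)$, and let $\vartheta\in\RR/2\pi\mathbb Z$ be the angle of the nearest point of $\Gamma$. Then
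\begin{equation}\label{Equ_coordinates}
\nabla\sigma\perp\nabla\vartheta,\qquad|\nabla\sigma|=\sigma^2,\qquad|\nabla\vartheta|=\frac1{\cos(1/\sigma)},\qquad\theta\cdot\mathbf e_1=\cos(1/\sigma)\cos\vartheta.
\end{equation}
Choose a smooth $2\pi$-periodic function $P$ with $P(p)=e^{-p}(1+p^2/4)$ for $|p|\leq1$. Choose a smooth function $\zeta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For a constant $\sigma_*\geq10$ to be fixed below, set
\[
V(\theta)=\zeta(\sigma-\sigma_*)\,e^{-\sigma}P(\vartheta-\sigma),
\]
extended by zero to $\SSp^{\ell-1}$. Each derivative of $V$ is bounded by $e^{-\sigma}$ times a power of $\sigma$, up to a constant. So $V$ is smooth, and $\|V\|_{C^2}\to0$ as $\sigma_*\to\infty$.

The \textbf{spiral strip} $\cS$ is the open set where $\sigma>\sigma_*+1$ and $\vartheta-\sigma\equiv p\pmod{2\pi}$ for some $p\in(-1,1)$. Both $p$ and $s:=e^{\sigma+p}$ are smooth functions on $\cS$, and there
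\[
\vartheta\equiv\log s\pmod{2\pi},\qquad V=(1+p^2/4)/s.
\]
Fix a point $\theta_*\in\cS$ with $p=0$ and $\sigma=\sigma_*+5$, and put $s_*=s(\theta_*)$.

\begin{Lem}\label{Lem_spiral}
There are constants $c,C>0$ such that the following hold on $\cS$.
\begin{enumerate}[(i)]
\item $3/4\leq-\nabla s\cdot\nabla V\leq2$.
\item $|\nabla p\cdot\nabla V|\leq C$, and $p\,\nabla p\cdot\nabla V\geq0$ where $|p|\geq1/8$.
\item $|\nabla V|+|\nabla^2V|\leq Cs^{-7/8}$, $\ |\nabla p|+|\nabla^2p|\leq Cs^{1/8}$, and $|\nabla s|+|\nabla^2s|\leq Cs$.
\item If $|p(\theta)|\leq1/2$ and $s(\theta)\geq s_*/2$, then the geodesic ball of radius $cs(\theta)^{-1/8}$ about $\theta$ lies in $\cS$, and $s/s(\theta)\in[1/2,2]$ on it.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\nabla s=s\nabla\vartheta$ and $\nabla p=\nabla\vartheta-\nabla\sigma$. Hence
\[
-s\nabla V=(1-p/2+p^2/4)\nabla\vartheta+(p/2)\nabla\sigma.
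\]
By \eqref{Equ_coordinates}, the function $m:=-\nabla s\cdot\nabla V$ equals $(1-p/2+p^2/4)/\cos^2(1/\sigma)$, which lies in $[3/4,2]$. Moreover $\nabla p\cdot\nabla V=(\sigma^4p/2-m)/s$. Since $\sigma\geq10$, this proves (i) and (ii).

For (iii), note that $|\nabla^2\sigma|\leq C\sigma^3$ and $|\nabla^2\vartheta|\leq C$, and that each power of $\sigma$ is $O(s^{1/8})$. In (iv) we have $\sigma(\theta)\geq\sigma_*+3$. If $c$ is small, then $\sigma$ and $\vartheta$ differ from their values at $\theta$ by at most $1/8$ on the ball, and (iv) follows.
\end{proof}

\subsection{The switches}
Let $a:\RR\to[0,e^{10}]$ be smooth and nondecreasing, with $a=0$ on $(-\infty,1/2]$ and $a=e^{10}$ on $[3/4,\infty)$. Define
\[
a_1(\theta)=a(\theta\cdot\mathbf e_1),\qquad a_2(\theta)=a(-\theta\cdot\mathbf e_1).
\]
These functions have disjoint supports. Nevertheless, each is large on average along the spiral.

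\begin{Lem}\label{Lem_switch}
For $i=1,2$ there is a smooth function $\Phi_i$ on $(0,\infty)$ such that
\[
\Phi_i(s)\geq20s,\qquad\sup_{s\geq1}|\Phi_i''(s)|<\infty,\qquad0\leq\Phi_i'(s(\theta))\leq a_i(\theta)\ \text{ for }\theta\in\cS.
\]
\end{Lem}

\begin{proof}
Let $\Phi_i(s)=\int_0^sa\big((-1)^{i-1}\cos(1/10)\cos(\log t)\big)\,dt$. The second property is clear. The third follows from \eqref{Equ_coordinates} and the monotonicity of $a$.

Since $\cos(1/10)\cos(1/2)>3/4$, the integrand equals $e^{10}$ when $\log t$ lies in a certain interval of length one, or in one of its translates by $2\pi\mathbb Z$. One of these intervals is contained in $[\log s-2\pi-1,\log s]$. Therefore $\Phi_i(s)\geq e^{10}(e-1)e^{-2\pi-1}s\geq20s$.
\end{proof}

\subsection{The metric}
Fix a smooth $\psi:[0,1]\to[0,1]$ with $\psi=0$ on $[0,1/4]$ and $\psi=1$ on $[1/2,1]$. Let $\beta\in C_c^\infty([0,\infty))$ satisfy $\beta(t)=t/2$ near $t=0$. Put
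\[
h=V(\theta)+\sum_{i=1}^2a_i(\theta)\,\beta\big(|z^i|^2/y_0^2\big),\qquad H=\psi(y_0)\,h.
\]
Then $H$ extends by zero to a smooth function on $N$. Let $\eta\in(0,1/4]$ be the absolute constant chosen in Section \ref{Sec_Unstable}. We fix $\sigma_*$ so large, and $\beta$ with $\sup|\beta|$ so small, that
\begin{equation}\label{Equ_eta}
|h|+|\nabla_\theta h|+|\nabla_\theta^2h|\leq\eta.
\end{equation}

One parameter $\eps\in(0,1/2]$ remains free. None of the preceding choices depends on it.

\begin{Def}
Let $f_0(y_0)=y_0^2(\eps^2+y_0^2)^{-1/2}$ and $f=f_0e^{2H}$. We set
\[
g_\eps=\eps^{-1}(g_\theta+g_y)+f\,g_\nu.
\]
\end{Def}

This is a smooth metric on $N$. Indeed, near $\{w=0\}$ it differs from $\eps^{-1}$ times the product of the round metrics by $(f_0-\eps^{-1}y_0^2)g_\nu$. This difference is a smooth function of $|w|^2$ times the smooth tensor $|w|^4g_\nu=|w|^2|dw|^2-(w\cdot dw)^2$, which vanishes at $w=0$.

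Write $\mathsf D=y_0\,\partial/\partial y_0$ for functions of $y_0$. We will use that
\begin{equation}\label{Equ_mu}
\mu:=\mathsf D\log f_0=2-\frac{y_0^2}{\eps^2+y_0^2}\in[1,2],\qquad\mathsf D\mu\in[-1/2,0].
\end{equation}

The next two theorems are proved in Part \ref{Part_Tech}.

\begin{Thm}[Instability]\label{Thm_Unstable}
There is an absolute constant $c_0>0$ with the following property. For all $\ell\geq4$ and $\eps\in(0,1/2]$, every nonconstant harmonic map from a closed connected Riemannian manifold into $(N,g_\eps)$ has Morse index at least $\max\{1,c_0\ell\}$.
\end{Thm}

We write a map into $N$ as $u=(\theta,w,z)$. A singular point of a minimizing map is called \textbf{spiraling} if, for every $\gamma\in\Gamma$, some tangent map at that point has $\theta\equiv\gamma$ and $z\equiv0$. Such a point has uncountably many tangent maps.

\begin{Thm}[Confinement]\label{Thm_Confine}
For every $\Lambda>0$ there is $\delta_0=\delta_0(n,\ell,\Lambda)>0$ with the following property. Let $\eps\leq\delta_0$, and let $u:B_4\to(N,g_\eps)$ be minimizing, with
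\[
\int_{B_4}|du|^2\leq\Lambda,\qquad\|\theta-\theta_*\|_{W^{1,2}(B_1)}+\|z\|_{W^{1,2}(B_1)}\leq\delta_0.
\]
\begin{enumerate}[(i)]
\item If $0$ is a regular point of $u$, then $|z(0)|\leq1/2$.
\item If $0$ is a singular point of $u$, then it is spiraling.
\end{enumerate}
\end{Thm}

\section{Proof of Main Theorem}\label{Sec_Main}

Choose $\ell\geq4$ with $\max\{1,c_0\ell\}\geq I$, taking $\ell=4$ if $I=1$. By Theorem \ref{Thm_Unstable}, assertion (i) holds for every $g_\eps$.

Let $\nu_0$ be essential and put $\varphi_*=(\theta_*,\nu_0,0)$. Every $\varphi$ uniformly close to $\varphi_*$ takes values in a product of two punctured spheres. This product is diffeomorphic to a Euclidean space, so (ii) holds near $\varphi_*$.

It remains to find $\eps$ and a $C^1$ neighborhood $\cU$ of $\varphi_*$ such that, for every minimizer into $(N,g_\eps)$ with boundary values in $\cU$, the spiraling points have positive $\cH^{n-3}$ measure. Suppose that there is no such pair.

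\medskip\noindent\textit{Step 1: A sequence of minimizers.}
Let $E_0$ be the least energy of a map in $W^{1,2}(\Omega,\SSp^2)$ with trace $\nu_0$. Such maps exist by Lemma \ref{Lem_proj}. Let $v$ attain $E_0$, and put $\kappa_*=e^{V(\theta_*)}$. The map $(\theta_*,v,0)$ has trace $\varphi_*$, and its $g_\eps$-energy is at most $\kappa_*^2E_0$.

If $\varphi$ is $C^1$-close to $\varphi_*$, we add a $C^1$-small extension of $\varphi-\varphi_*$ to this map and project radially onto each of the two spheres. This gives a map with trace $\varphi$. For fixed $\eps$, its energy tends to that of $(\theta_*,v,0)$ as $\varphi\to\varphi_*$ in $C^1$.

Our assumption therefore yields $\eps_j\to0$ and minimizers $u_j=(\theta_j,w_j,z_j)$ into $(N,g_{\eps_j})$ such that:
\begin{itemize}
\item the traces of $u_j$ converge uniformly to $\varphi_*$;
\item $E(u_j)\leq\kappa_*^2E_0+1/j$;
\item the spiraling points of $u_j$ form an $\cH^{n-3}$-null set.
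\end{itemize}
Since $|\nabla\theta_j|^2+|\nabla z_j|^2\leq\eps_j|du_j|^2$, it follows that
\begin{equation}\label{Equ_basepoint}
(\theta_j,z_j)\to(\theta_*,0)\quad\text{in }W^{1,2}(\Omega).
\end{equation}

\medskip\noindent\textit{Step 2: Strong convergence of $w_j$.}
Put $H_j=H\circ u_j$. We have $f_0\geq(1+\eps_j^2)^{-1/2}y_0^2$ and $\eps_j^{-1}\geq2\geq e^{2H}$. Hence
\[
e^{2H_j}|\nabla w_j|^2\leq(1+\eps_j^2)^{1/2}|du_j|^2.
\]
After passing to a subsequence, $w_j$ converges weakly in $W^{1,2}$ to a map $w_\infty:\Omega\to\SSp^2$ with trace $\nu_0$, and $e^{H_j}\to\kappa_*$ boundedly and almost everywhere. So $e^{H_j}\nabla w_j\rightharpoonup\kappa_*\nabla w_\infty$ in $L^2$, while
\[
\limsup_{j\to\infty}\int_\Omega e^{2H_j}|\nabla w_j|^2\leq\kappa_*^2E_0\leq\kappa_*^2\int_\Omega|\nabla w_\infty|^2.
\]
Thus $w_\infty$ is a minimizing map into $\SSp^2$, and $w_j\to w_\infty$ strongly in $W^{1,2}(\Omega)$.

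\medskip\noindent\textit{Step 3: The form $w_\infty^*\vol$ is closed.}
Let $\Omega'\Subset\Omega$ be open, and fix $r>0$ with $4r<\dist(\Omega',\partial\Omega)$. The maps $u_j(x+r\,\cdot)$, $x\in\Omega'$, have uniformly bounded energy on $B_4$. By \eqref{Equ_basepoint}, Theorem \ref{Thm_Confine} applies to all of them once $j$ is large. For these $j$, we conclude that $|w_j|\geq1/2$ almost everywhere in $\Omega'$ and that $\cH^{n-3}(\Omega'\cap\Sing u_j)=0$.

Let $\nu_j=w_j/|w_j|$. The form $\nu_j^*\vol$ is smooth and closed on $\Omega'\setminus\Sing u_j$, and it is bounded by $C|du_j|^2$. It is also weakly closed on all of $\Omega'$. For $n=3$ there are no singular points in $\Omega'$. For $n\geq4$, cover the singular points in the support of a test form by finitely many balls $B_{\rho_i}(x_i)$ with $\sum_i\rho_i^{n-3}$ arbitrarily small, and cut the test form off near these balls. By (M2), the derivative of the cutoff contributes at most
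\[
C\sum_i\rho_i^{-1}\int_{B_{2\rho_i}(x_i)}|du_j|^2\leq C\sum_i\rho_i^{n-3}.
\]
By Step 2, $\nu_j^*\vol\to w_\infty^*\vol$ in $L^1(\Omega')$. As $\Omega'$ was arbitrary, $w_\infty^*\vol$ is weakly closed in $\Omega$.

\medskip\noindent\textit{Step 4: The contradiction.}
By (M4), we can choose $\phi\in C_c^\infty(\Omega)$ equal to $1$ near $\Sing w_\infty$. Let $\alpha$ be as in \eqref{Equ_essential}. Step 3 and Stokes' theorem give
\[
0=\int_\Omega w_\infty^*\vol\wedge d(\phi\alpha)=\int_\Omega w_\infty^*\vol\wedge d\big((\phi-1)\alpha\big)=-\int_{\partial\Omega}\nu_0^*\vol\wedge\alpha.
\]
This contradicts \eqref{Equ_essential} and proves Theorem \ref{Thm_Main}.\qed

\part{Technical Estimates}\label{Part_Tech}

\section{Proof of Theorem \ref{Thm_Unstable}}\label{Sec_Unstable}

All constants in this section are absolute. In particular, they do not depend on $\ell$ or $\eps$. We compute on the dense open set $\{w\neq0\}$. The resulting inequalities between smooth tensors extend to $N$ by continuity.

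For $1\leq b\leq\ell$, let $T_b$ be the gradient of $\theta\cdot\mathbf e_b$ on the round $\SSp^{\ell-1}$. Let $X^i_b$ be the gradient of the coordinate $z^i_b$ on the round $\SSp^{2\ell+2}$. We view both as smooth vector fields on $N$. The flow of $X^i_b$ fixes $\theta$ and $\nu$, and
\begin{equation}\label{Equ_X}
\begin{gathered}
X^i_by_0=-z^i_by_0,\qquad X^i_bz^i_b=1-(z^i_b)^2,\\
X^i_b\big(z^{i'}_{b'}/y_0\big)=\delta_{ii'}\delta_{bb'}/y_0,\qquad\cL_{X^i_b}g_y=-2z^i_b\,g_y.
\end{gathered}
\end{equation}
Let $\chi_1,\chi_2$ be fixed smooth functions of $\theta\cdot\mathbf e_1$ such that $\chi_1^2+\chi_2^2=1$ and $\chi_i$ vanishes near the support of $a_i$. For a constant $K$ to be chosen, let $Y_1,\dots,Y_{3\ell}$ be the vector fields $\sqrt K\,T_b$ and $\chi_iX^i_b$.

\begin{Lem}
There are absolute constants $K$ and $\eta$ such that \eqref{Equ_eta} implies
\begin{equation}\label{Equ_trace}
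\sum_{j=1}^{3\ell}\cL_{Y_j}\cL_{Y_j}g_\eps\leq-\frac\ell8\,g_\eps.
\end{equation}
\end{Lem}

\begin{proof}
All the fields preserve $g_\nu$. So we can treat $g_\theta+g_y$ and the function $f$ separately.

\textit{The base metric.} Let $Y=\chi_iX^i_b$. Then $\cL_Yg_\theta=0$ and $\cL_Yg_y=-2\chi_iz^i_b\,g_y+2\,d\chi_i\,dz^i_b$, where products of one-forms are symmetric products. Differentiating again gives
\[
\cL_Y\cL_Yg_y=\chi_i^2\big(6(z^i_b)^2-2\big)g_y-8\chi_iz^i_b\,d\chi_i\,dz^i_b+2\big(1-(z^i_b)^2\big)(d\chi_i)^2.
\]
Note that $6-2\ell\leq-\ell/2$. We sum over $b$ and $i$, and bound the sum of the mixed terms by $g_y+Cg_\theta$. The result is at most $-\frac\ell4g_y+C_0\ell g_\theta$, with $C_0$ absolute.

Similarly, $\cL_{T_b}g_y=0$ and $\sum_b\cL_{T_b}\cL_{T_b}g_\theta=(6-2\ell)g_\theta$. Taking $K=2C_0+1$, we obtain
\[
\sum_j\cL_{Y_j}\cL_{Y_j}(g_\theta+g_y)\leq-\frac\ell4(g_\theta+g_y).
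\]

\textit{The warping function.} Where $\chi_i\neq0$ we have $a_i=0$, and so $X^i_bh=0$ by \eqref{Equ_X}. There,
\begin{equation}\label{Equ_Xf}
X^i_b\log f=-z^i_b\,\tilde\mu,\qquad\tilde\mu:=\mu+2h\,\mathsf D\psi.
\end{equation}
We differentiate once more and use \eqref{Equ_eta} and \eqref{Equ_mu}:
\begin{align*}
f^{-1}\sum_bX^i_bX^i_bf
&=|z^i|^2\big(\tilde\mu^2+\tilde\mu+\mathsf D\mu+2h\,\mathsf D^2\psi\big)-\ell\tilde\mu\\
&\leq(3-\ell)\mu+C\ell\eta\leq-\ell/4+C\ell\eta.
\end{align*}
Also, $\sum_bT_bT_bf=\Delta_\theta f\leq C\ell\eta f$. Hence $\sum_jY_jY_jf\leq\big(-\frac14+C(1+K)\eta\big)\ell f$. We fix $\eta\in(0,1/4]$ with $C(1+K)\eta\leq1/8$, and \eqref{Equ_trace} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Unstable}]
Let $u:M\to(N,g_\eps)$ be a nonconstant harmonic map, with $M$ closed and connected. For $\xi\in\RR^{3\ell}$ put $Y=\sum_j\xi_jY_j$. Composing $u$ with the flow of $Y$, we see that the second variation of $E$ in the direction $Y\circ u$ is
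\[
Q(\xi)=\int_M\operatorname{tr}u^*(\cL_Y\cL_Yg_\eps).
\]
By \eqref{Equ_trace}, the quadratic form $Q$ has trace at most $-\ell E(u)/8<0$. So the index of $u$ is at least one.

Now let $|\xi|=1$. As a field on the product of the unit spheres in $\theta$ and $y$, $Y$ has its first two derivatives bounded by an absolute constant, and $|Y|\leq C$. Hence $\cL_Y\cL_Y(g_\theta+g_y)\geq-C(g_\theta+g_y)$.

Write $Y=T+X$, where $T$ is the component along $\SSp^{\ell-1}$. By \eqref{Equ_Xf}, we have $Y\log f=2\psi\,Th-\phi\tilde\mu$. Here $\phi=\sum_i\chi_i\,\xi^i\cdot z^i$, and $\xi^i\in\RR^\ell$ collects the coefficients of the fields $\chi_iX^i_b$. Since $\chi_i$ vanishes near the support of $a_i$, we have $Xh=X(Th)=0$. So \eqref{Equ_eta} and \eqref{Equ_mu} give $|Y\log f|+|YY\log f|\leq C$, and therefore $YYf\geq-Cf$.

Thus every eigenvalue of $Q$ is at least $-CE(u)$. Comparing with the trace, $Q$ has at least $\ell/(8C)$ negative eigenvalues. The map $\xi\mapsto Y\circ u$ is injective on any subspace on which $Q$ is negative definite, and the theorem follows.
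\end{proof}

\section{Growth Estimates for Minimizers}\label{Sec_Growth}

In this section and the next, $u=(\theta,w,z):B_4\to(N,g_\eps)$ is minimizing and $\int_{B_4}|du|^2\leq\Lambda$. Constants may depend on $n$, $\ell$, $\Lambda$ and the functions fixed in Section \ref{Sec_Target}. They never depend on $\eps$ or $u$.

\subsection{A uniform Hardy inequality}

\begin{Lem}\label{Lem_Hardy}
We have $\int_{B_1}|du|^2\phi^2\leq C\int_{\RR^n}|\nabla\phi|^2$ for every $\phi\in W^{1,2}(\RR^n)$.
\end{Lem}

\begin{proof}
Put $L=\eps^{-1/2}$ and $\rho=\sqrt{f_0}$. By \eqref{Equ_mu}, $0\leq\rho'\leq\rho/y_0\leq L$. The stereographic coordinate $\xi=z/(1+y_0)$ maps the closed hemisphere onto the closed unit ball of $\RR^{2\ell}$, and $g_y=(1+y_0)^2|d\xi|^2$. Define
\[
\Psi=\big(L\theta,\ L\xi,\ (\eps^2+y_0^2)^{-1/4}w\big):N\to\RR^\ell\times\RR^{2\ell}\times\RR^3.
\]
The last component equals $\rho(y_0)\nu$ where $w\neq0$. The map $\Psi$ is a bi-Lipschitz homeomorphism onto
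\[
N'=\{(\Theta,\Xi,W):|\Theta|=L,\ |\Xi|\leq L,\ |W|=R(\Xi)\},
\]
where $R$ is defined by $R(L\xi)=\rho(y_0)$ and is $2$-Lipschitz. Since $e^{2H}\in[1/2,2]$, every $W^{1,2}$ map $v$ into $N$ satisfies
\begin{equation}\label{Equ_bilip}
\tfrac14|dv|^2\leq|\nabla(\Psi\circ v)|^2\leq2|dv|^2\quad\text{almost everywhere.}
\end{equation}

Let $U=\Psi\circ u$, let $B\Subset B_4$ be a ball, and let $U'=(\Theta,\Xi,W)\in U+W_0^{1,2}(B)$. We modify $U'$ in three steps. First, replace $\Xi$ by its nearest point projection $\tilde\Xi$ onto the closed ball of radius $L$. Next, apply Lemma \ref{Lem_proj} to $\Theta$ with the constant radius $L$. Finally, apply it to $W$ with the radius $R(\tilde\Xi)$.

The result is a map into $N'$ with the same trace and with Dirichlet integral at most $C\int_B|\nabla U'|^2$. By \eqref{Equ_bilip} and the minimality of $u$, Lemma \ref{Lem_Gehring} applies to $U$ with $Q$ independent of $\eps$. Together with (M2), it gives
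\[
\Big(r^{-n}\int_{B_r(x)}|du|^{2q}\Big)^{1/q}\leq Cr^{-2}\qquad\text{for }x\in B_2,\ r\leq1.
\]
Since $q\leq n/2$, the function $|du|^2\mathbf 1_{B_1}$ satisfies the same bound on all balls in $\RR^n$. Lemma \ref{Lem_FP} completes the proof.
\end{proof}

\subsection{The equations for $\theta$ and $z$}
Let $\lambda=f(u)|\nabla\nu|^2$ where $w\neq0$, and let $\lambda=0$ elsewhere. Since $\nabla w=0$ almost everywhere on $\{w=0\}$, we have
\begin{equation}\label{Equ_density}
\eps|du|^2=|\nabla\theta|^2+|\nabla y|^2+\eps\lambda,\qquad|\nabla y|^2\leq|\nabla z|^2+\eps|z|^2|du|^2.
\end{equation}
The inequality follows from $|\nabla y_0|\leq|z||\nabla y|$. From now on, gradients on $\SSp^{\ell-1}$ are regarded as vectors in $\RR^\ell$.

\begin{Lem}\label{Lem_equations}
In the weak sense,
\begin{equation}\label{Equ_system}
\Delta\theta=-|\nabla\theta|^2\theta+\eps\lambda\nabla_\theta H,\qquad\Delta z^i=c_iz^i\quad(i=1,2).
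\end{equation}
Here $|\nabla_\theta H-\nabla V(\theta)|\leq C|z|^2$, and the scalar functions $c_i$ satisfy
\begin{equation}\label{Equ_ci}
|c_i|\leq C\eps|du|^2,\qquad c_i\geq\eps\lambda\big(a_i(\theta)-1\big)-|\nabla z|^2-C\eps|z|^2|du|^2.
\end{equation}
\end{Lem}

\begin{proof}
We apply (M1) to the coordinates of $\theta$ and $z$. On $\{w\neq0\}$, the Hessian of a function $F(\theta,y)$ is its Hessian for $g_\theta+g_y$ plus $\frac\eps2\langle\nabla f,\nabla F\rangle g_\nu$, where the inner product is taken in $g_\theta+g_y$. The set $\{w=0\}$ is totally geodesic, since it is fixed by the isometry $w\mapsto-w$, and $du$ is tangent to it almost everywhere on its preimage. We obtain the equation for $\theta$, and
\[
\Delta z^i_b=-|\nabla y|^2z^i_b+\tfrac12\eps\lambda\,X^i_b\log f.
\]
By \eqref{Equ_X}, $\frac12X^i_b\log f=z^i_bq_i$, where
\[
q_i=-\mu/2-h\,\mathsf D\psi+2\psi\,a_i(\theta)\,y_0^{-2}\beta'\big(|z^i|^2/y_0^2\big).
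\]
So $c_i=-|\nabla y|^2+\eps\lambda q_i$.

The functions $q_i$ and $\nabla_\theta H$ are bounded independently of $\eps$. If $|z|$ is smaller than a fixed constant, then $\psi=1$ and $\beta$ is evaluated where $\beta(t)=t/2$. In that region, $q_i\geq a_i-1$ and $|\nabla_\theta H-\nabla V|\leq C|z|^2$. Hence $q_i\geq a_i-1-C|z|^2$ and $|\nabla_\theta H-\nabla V|\leq C|z|^2$ everywhere. Now \eqref{Equ_ci} follows from \eqref{Equ_density}.
\end{proof}

\subsection{Comparison of consecutive scales}
For $k\geq0$ let $r_k=4^{-k}$ and $B^k=B_{r_k}$. Let $\bar\phi_k$ be the average of $\phi$ over $B^k$, and put
\[
[\phi]_k=r_k^{2-n}\int_{B^k}\phi,\qquad D_k(\phi)=\big[|\nabla\phi|^2\big]_k.
\]
Let $G_k\in C^{1,1}(\RR^n)$ be the radial function that vanishes outside $B^k$ and solves
\[
-\Delta G_k=|B^{k+1}|^{-1}\mathbf 1_{B^{k+1}}-|B^k|^{-1}\mathbf 1_{B^k}.
\]
It is strictly decreasing in the radius on $B^k$, and $G_k(x)=r_k^{2-n}G_0(x/r_k)$. Therefore
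\begin{equation}\label{Equ_G}
\begin{gathered}
\bar\phi_{k+1}-\bar\phi_k=-\int G_k\Delta\phi,\\
0\leq G_k\leq Cr_k^{2-n},\qquad G_k\geq C^{-1}r_k^{2-n}\ \text{ on }B^{k+1}.
\end{gathered}
\end{equation}

We keep track of the following quantities.
\begin{itemize}
\item $\theta_k$ is a point of $\SSp^{\ell-1}$ nearest to $\bar\theta_k$, and $\omega_k=|\nabla V(\theta_k)|+|\nabla^2V(\theta_k)|$.
\item $A_k=D_k(\theta)+D_k(z)$ measures the oscillation of $(\theta,z)$.
\item $Z^i_k=|\bar z^i_k|^2+D_k(z^i)$ measures the size of $z^i$, and $Z_k=Z^1_k+Z^2_k$.
\item $b_k=\eps\big[|du|^2\big]_k$ is the rescaled energy.
\item $\tau_k=\eps\int G_k\lambda$ plays the role of a time step.
\end{itemize}
By (M2) and \eqref{Equ_G},
\begin{equation}\label{Equ_tau}
0\leq\tau_k\leq Cb_k,\qquad b_k\leq\Lambda\eps.
\end{equation}

\begin{Prop}\label{Prop_step}
If $\eps$ is sufficiently small and $Z_k\leq1/4$, then
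\begin{align}
A_{k+1}&\leq\tfrac12A_k+C\eps b_k(\omega_k^2+Z_k),\label{R1}\\
b_{k+1}&\leq C(\tau_k+A_k),\label{R2}\\
|\theta_{k+1}-\theta_k+\tau_k\nabla V(\theta_k)|&\leq C\big(A_k+\eps b_k\omega_k^2+b_kZ_k\big),\label{R3}
\end{align}
and, for $i=1,2$,
\begin{equation}\label{R4}
Z^i_{k+1}\leq Z^i_k\exp\Big(-2\tau_k\big(a_i(\theta_k)-1\big)+C(A_k+\eps b_k+b_kZ_k)\Big).
\end{equation}
\end{Prop}

\begin{proof}
We begin with two general estimates. Let $\phi\in W^{1,2}(B^k)$. We extend $\phi-\bar\phi_k$ to $\RR^n$ and apply Lemma \ref{Lem_Hardy} and the Poincar\'e inequality. This gives the first of the following bounds, and the other two follow from it:
\begin{equation}\label{Equ_HP}
\begin{gathered}
\big[|du|^2|\phi-\bar\phi_k|^2\big]_k\leq CD_k(\phi),\\
\eps\big[|du|^2|\phi-\bar\phi_k|\big]_k\leq C\big(\eps b_kD_k(\phi)\big)^{1/2},\\
\eps\big[|du|^2|\phi|^2\big]_k\leq2b_k|\bar\phi_k|^2+C\eps D_k(\phi).
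\end{gathered}
\end{equation}
Since $|\theta-\theta_k|\leq2|\theta-\bar\theta_k|$, the first two bounds also hold for $\theta-\theta_k$.

Next, suppose that $\phi$ is bounded and that $|\Delta\phi|\leq|du|F$ with $F\in L^2(B^k)$. Write $\phi=\phi'+\phi''$, where $\phi'$ is harmonic and $\phi''\in W_0^{1,2}\cap L^\infty(B^k)$. Testing with $\phi''$ and using Lemma \ref{Lem_Hardy}, we get $D_k(\phi'')\leq C[F^2]_k$. Also $D_{k+1}(\phi')\leq D_k(\phi')/16\leq D_k(\phi)/16$. Hence
\begin{equation}\label{Equ_decay}
D_{k+1}(\phi)\leq\tfrac18D_k(\phi)+C[F^2]_k.
\end{equation}

\smallskip\noindent\textit{Proof of \eqref{R1}.}
For $\phi=z^i$ we can take $F=C\eps|du||z^i|$. For small $\eps$, \eqref{Equ_HP} and \eqref{Equ_decay} give
\begin{equation}\label{Equ_Dz}
D_{k+1}(z^i)\leq\tfrac14D_k(z^i)+C\eps b_k|\bar z^i_k|^2.
\end{equation}
For $\phi=\theta$, we use $|\nabla\theta|\leq\eps^{1/2}|du|$ and take
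\[
F=\eps^{1/2}|\nabla\theta|+C\eps|du|\big(\omega_k+|\theta-\theta_k|+|z|\big).
\]
By \eqref{Equ_HP}, $[F^2]_k\leq C\eps A_k+C\eps b_k(\omega_k^2+Z_k)$. Together with \eqref{Equ_Dz}, this proves \eqref{R1}.

\smallskip\noindent\textit{Proof of \eqref{R2}.}
Since $|\bar z_k|^2\leq1/4$, we have $|z|^2\leq\frac12+2|z-\bar z_k|^2$. So \eqref{Equ_density} yields
\[
\tfrac12\eps|du|^2\leq|\nabla\theta|^2+|\nabla z|^2+\eps\lambda+2\eps|du|^2|z-\bar z_k|^2.
\]
Integrate over $B^{k+1}$, and use \eqref{Equ_HP} and the lower bound for $G_k$.

\smallskip\noindent\textit{Proof of \eqref{R3}.}
By \eqref{Equ_system} and \eqref{Equ_G},
\[
\bar\theta_{k+1}-\bar\theta_k+\tau_k\nabla V(\theta_k)=\int G_k|\nabla\theta|^2\theta-\eps\int G_k\lambda\big(\nabla_\theta H-\nabla V(\theta_k)\big).
\]
Lemma \ref{Lem_equations} and Taylor's formula give
\[
|\nabla_\theta H-\nabla V(\theta_k)|\leq C\big(\omega_k|\theta-\theta_k|+|\theta-\theta_k|^2+|z|^2\big).
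\]
By \eqref{Equ_HP}, the right-hand side of the identity is at most
\[
C\big(A_k+\omega_k(\eps b_kA_k)^{1/2}+b_kZ_k\big)\leq C\big(A_k+\eps b_k\omega_k^2+b_kZ_k\big)
\]
in norm. Finally, $|\theta_k-\bar\theta_k|\leq1-|\bar\theta_k|^2$. The last quantity is the average of $|\theta-\bar\theta_k|^2$ over $B^k$, so it is at most $CA_k$. In the same way, $|\theta_{k+1}-\bar\theta_{k+1}|\leq CA_{k+1}\leq CA_k$. This proves \eqref{R3}.

\smallskip\noindent\textit{Proof of \eqref{R4}.}
Put $\kappa=\int G_kc_i$. Then $|\kappa|\leq Cb_k\leq C\eps$, and
\[
\bar z^i_{k+1}=(1-\kappa)\bar z^i_k-\int G_kc_i\,(z^i-\bar z^i_k).
\]
By \eqref{Equ_ci} and \eqref{Equ_HP}, the last integral is at most $C(\eps b_kD_k(z^i))^{1/2}$ in norm. Squaring and using Young's inequality, we find that for small $\eps$,
\[
|\bar z^i_{k+1}|^2\leq(1-2\kappa+C\eps b_k)|\bar z^i_k|^2+\tfrac14D_k(z^i).
\]
We add \eqref{Equ_Dz}. Since $1-2\kappa\geq1/2$, this gives $Z^i_{k+1}\leq Z^i_k\exp(-2\kappa+C\eps b_k)$.

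It remains to bound $\kappa$ from below. We insert $a_i(\theta)\geq a_i(\theta_k)-C|\theta-\theta_k|$ in \eqref{Equ_ci} and apply \eqref{Equ_HP}. The result is
\[
\kappa\geq\tau_k\big(a_i(\theta_k)-1\big)-C\big((\eps b_kA_k)^{1/2}+A_k+b_kZ_k\big),
\]
and \eqref{R4} follows.
\end{proof}

\section{Proof of Theorem \ref{Thm_Confine}}\label{Sec_Confine}

Let $\delta>0$ be a small constant. The constants $C$ below do not depend on $\delta$ or $k$. By taking $\delta_0$ small in terms of $\delta$, we may assume that
\[
\eps\leq\delta,\qquad A_0\leq\delta,\qquad Z_0\leq\delta^2,\qquad|\theta_0-\theta_*|\leq\delta.
\]
Define
\[
t_k=s_*+\sum_{j<k}\tau_j.
\]
By \eqref{Equ_tau}, $1\leq t_k\leq t_{k+1}\leq t_k+C\delta$. When $\theta_k\in\cS$, we write $p_k=p(\theta_k)$ and $s_k=s(\theta_k)$.

\begin{Claim}
If $\delta$ is sufficiently small, then for every $k\geq0$,
\begin{equation}\label{Equ_induction}
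\theta_k\in\cS,\qquad|p_k|\leq\tfrac12,\qquad\tfrac12t_k\leq s_k\leq3t_k,\qquad Z_k\leq\delta t_k^{-2}.
\end{equation}
\end{Claim}

\begin{proof}
For $k=0$ this holds when $\delta$ is small. Suppose that it holds for the indices $0,\dots,k$. Below, $j$ ranges over these indices, also in sums. Proposition \ref{Prop_step} applies to each $j$, and $\omega_j^2\leq Ct_j^{-7/4}$ by Lemma \ref{Lem_spiral}(iii).

\medskip\noindent\textit{Step 1: The errors are summable.}
For small $\delta$ we have $t_{j+1}^{7/4}\leq\frac32t_j^{7/4}$. So \eqref{R1} gives a constant $C_1\geq1$ such that
\[
t_{j+1}^{7/4}A_{j+1}\leq\tfrac34t_j^{7/4}A_j+C_1\delta b_j.
\]
Put $M_j=t_j^{7/4}A_j+2C_1\delta b_j$. By \eqref{R2}, for small $\delta$,
\begin{equation}\label{Equ_M}
M_{j+1}\leq\tfrac78M_j+C\delta\tau_j,\qquad M_0\leq C\delta.
\end{equation}
In particular, $M_j\leq C\delta$. Next, multiply \eqref{Equ_M} by $t_{j+1}^{-5/4}\leq t_j^{-5/4}$ and sum over $j$. Since
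\[
\sum_jt_{j+1}^{-5/4}\tau_j\leq\int_1^\infty t^{-5/4}\,dt,
\]
we get $\sum_jt_j^{-5/4}M_j\leq C\delta$. So the numbers $F_j:=t_j^{-7/4}M_j$ satisfy
\begin{equation}\label{Equ_F}
A_j+\delta b_jt_j^{-7/4}\leq F_j\leq C\delta t_j^{-7/4},\qquad\sum_jt_j^{1/2}F_j\leq C\delta.
\end{equation}
From \eqref{R2} we also obtain $\sum_jb_j\leq Ct_k$. Hence
\begin{equation}\label{Equ_errorZ}
\sum_j(A_j+\eps b_j+b_jZ_j)\leq C\delta t_k.
\end{equation}

\medskip\noindent\textit{Step 2: The points $\theta_j$ follow the spiral.}
By \eqref{R3}, \eqref{Equ_F} and the bound $\tau_j^2\leq C\delta b_j$,
\[
|\theta_{j+1}-\theta_j+\tau_j\nabla V(\theta_j)|\leq CF_j,\qquad|\theta_{j+1}-\theta_j|^2\leq CF_j\leq C\delta t_j^{-7/4}.
\]
For small $\delta$, the point $\theta_{j+1}$ therefore lies in the ball about $\theta_j$ given by Lemma \ref{Lem_spiral}(iv). In particular, $\theta_{k+1}\in\cS$. Taylor's formula on this ball and Lemma \ref{Lem_spiral}(i), (iii) give
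\begin{align}
p_{j+1}-p_j&=-\tau_j(\nabla p\cdot\nabla V)(\theta_j)+R_j',&|R_j'|&\leq Ct_j^{1/8}F_j,\label{Equ_pstep}\\
s_{j+1}-s_j&=m_j\tau_j+R_j,&|R_j|&\leq Ct_jF_j,\label{Equ_sstep}
\end{align}
where $m_j\in[3/4,2]$. By \eqref{Equ_F},
\begin{equation}\label{Equ_R}
\sum_j|R_j'|\leq C\delta,\qquad|R_j|\leq C\delta,\qquad\sum_j|R_j|\leq C\delta t_k.
\end{equation}

By Lemma \ref{Lem_spiral}(ii), the first term on the right of \eqref{Equ_pstep} has absolute value at most $C\delta\leq1/8$, and it points towards $0$ when $|p_j|\geq1/8$. Therefore
\[
\max\{|p_{j+1}|,\tfrac14\}\leq\max\{|p_j|,\tfrac14\}+|R_j'|,
\]
and so $|p_{k+1}|\leq\frac14+C\delta\leq\frac12$. Summing \eqref{Equ_sstep} and using $|s_0-s_*|\leq C\delta$, we find
\[
(\tfrac34-C\delta)\,t_{k+1}\leq s_{k+1}\leq(2+C\delta)\,t_{k+1}.
\]
This proves the first three assertions of \eqref{Equ_induction} for the index $k+1$.

\medskip\noindent\textit{Step 3: Both components of $z$ decay.}
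By Lemma \ref{Lem_switch}, \eqref{Equ_sstep} and \eqref{Equ_R},
\begin{align*}
\Phi_i(s_{j+1})-\Phi_i(s_j)&\leq\Phi_i'(s_j)(s_{j+1}-s_j)+C(s_{j+1}-s_j)^2\\
&\leq2\tau_ja_i(\theta_j)+C\delta\tau_j+C|R_j|.
\end{align*}
We sum over $j$ and use $\Phi_i(s_{k+1})\geq20s_{k+1}\geq10t_{k+1}$. This gives
\[
2\sum_j\tau_ja_i(\theta_j)\geq(10-C\delta)\,t_{k+1}-C.
\]
Now we iterate \eqref{R4} and apply \eqref{Equ_errorZ}:
\[
Z^i_{k+1}\leq Z^i_0\exp\big(C-(8-C\delta)t_{k+1}\big)\leq C\delta^2e^{-t_{k+1}}.
\]
For small $\delta$, it follows that $Z_{k+1}\leq\delta t_{k+1}^{-2}$. None of the conditions imposed on $\delta$ depends on $k$, so the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Confine}]
By \eqref{Equ_induction}, $|\bar z_k|\leq1/2$ for all $k$. If $0$ is a regular point, then $\bar z_k\to z(0)$, and (i) follows.

Suppose that $0$ is singular. Then $\inf_kb_k>0$ by (M2), while $\sum_kA_k<\infty$ by \eqref{Equ_F}. So \eqref{R2} forces $t_k\to\infty$. By \eqref{Equ_induction}, we get $Z_k\to0$ and $s_k\to\infty$. In particular, $\dist(\theta_k,\Gamma)\to0$.

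The differences $s_{k+1}-s_k$ are bounded, by \eqref{Equ_sstep} and \eqref{Equ_R}. So $\log s_k$ tends to infinity with increments that tend to zero. Since $\vartheta(\theta_k)\equiv\log s_k\pmod{2\pi}$, every $\gamma\in\Gamma$ is the limit of a subsequence of $(\theta_k)$. By (M3), along a further subsequence the maps $u(r_k\,\cdot)$ converge to a tangent map. As $A_k\to0$ and $Z_k\to0$, this tangent map has $\theta\equiv\gamma$ and $z\equiv0$. This proves (ii).
\end{proof}

\appendix

\section{Projection onto Spheres of Varying Radius}\label{Sec_App}

The following is the averaging argument of \cite{HL87,HKL88}, with a radius that may vary and vanish.

\begin{Lem}\label{Lem_proj}
Let $d\geq3$ and let $\Omega\subset\RR^n$ be a bounded Lipschitz domain. Suppose that $v\in W^{1,2}(\Omega,\RR^d)$ and $0\leq R\in W^{1,2}(\Omega)$ satisfy $|v|=R$ on $\partial\Omega$. Then there is $\tilde v\in v+W^{1,2}_0(\Omega,\RR^d)$ with $|\tilde v|=R$ almost everywhere and
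\[
\int_\Omega|\nabla\tilde v|^2\leq C(d)\int_\Omega\big(|\nabla v|^2+|\nabla R|^2\big).
\]
\end{Lem}

\begin{proof}
The expression $\min\{1,R/|v|\}\,v$ is a Lipschitz function of $(v,R)$. Replacing $v$ by it, we may assume that $|v|\leq R$.

Let $o\in\RR^d$ with $|o|<1/2$. For $|\xi|\leq1$ and $\xi\neq o$, let $\Pi_o(\xi)$ be the point where the ray from $o$ through $\xi$ meets $\SSp^{d-1}$. For $j\geq2$ put $\Pi_o^j(\xi)=\min\{1,j|\xi-o|\}\,\Pi_o(\xi)$, with $\Pi^j_o(o)=0$. This map is Lipschitz and is the identity on $\SSp^{d-1}$. Its local Lipschitz constant at $\xi$ is at most $C/|\xi-o|$, uniformly in $j$ and $o$.

The map $(v,R)\mapsto R\,\Pi_o^j(v/R)$, with value $0$ at the vertex, is Lipschitz on the cone $\{|v|\leq R\}$. So $v_o^j:=R\,\Pi_o^j(v/R)$ belongs to $v+W^{1,2}_0(\Omega,\RR^d)$. Its gradient vanishes almost everywhere on $\{R=0\}$, and on $\{R>0\}$ we have
\[
|\nabla v_o^j|^2\leq C\,\frac{|\nabla v|^2+|\nabla R|^2}{|v/R-o|^2}.
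\]
Since $d\geq3$, the integral of $|\xi-o|^{-2}$ over $\{|o|<1/2\}$ is bounded uniformly in $\xi$. By Fubini's theorem, we can choose $o$ so that the right-hand side has integral at most $C(d)\int_\Omega(|\nabla v|^2+|\nabla R|^2)$, and so that the set $\{R>0,\ v=Ro\}$ is null. For this $o$, the maps $v_o^j$ converge almost everywhere and weakly in $W^{1,2}$ as $j\to\infty$. Their limit $\tilde v$ has the required properties.
\end{proof}

\end{document}
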